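\documentclass[12pt,a4paper,twoside,english]{smfart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,smfthm,fullpage}

\def\Z{{\mathbb Z}}
\def\fq{{\mathbb F}}
\def\O{{\mathcal O}}
\def\ga{{\mathfrak a}}
\def\gb{{\mathfrak b}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\begin{document}


\title[Two-generator subgroups of finite index]{On two-generator subgroups of finite index in Chevalley groups over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be a ring of $S$-integers in a global function field, and let $G$ be a simple, simply connected Chevalley group of rank at least $2$. We prove that every subgroup of finite index of $G(\O)$ contains a subgroup of finite index generated by two elements. There is no restriction on the type or on the characteristic. In particular, the question asked by Lubotzky for $\SL_n(\Z)$ has a positive answer for $\SL_n(\fq_q[X])$, $n\geq 3$.
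\end{abstract}

\subjclass{20G30, 20H05, 20F05, 11R58}

\keywords{Arithmetic groups, global function fields, Chevalley groups, lower rank.}

\maketitle

By a theorem of Kuranishi \cite{Kuranishi}, two elements suffice to generate a semisimple Lie algebra in characteristic zero. It follows, as Lubotzky and Mann showed in \cite{LM}, that a compact $p$-adic analytic group with semisimple Lie algebra has arbitrarily small open subgroups with two generators. In \cite{Lubotzky} Lubotzky asked the corresponding question for a discrete group: for $n\geq 3$, does every subgroup of finite index of $\SL_n(\Z)$ contain a two-generator subgroup of finite index?

\medskip

Sharma and Venkataramana \cite{SV} obtained three generators, for all non-uniform irreducible lattices in real semisimple groups of higher rank. Long and Reid \cite{LR} then found a descending chain of two-generator subgroups of finite index in $\SL_3(\Z)$ with trivial intersection, and Meiri \cite{Meiri} answered Lubotzky's question for every $n\geq 3$.

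\medskip

In characteristic $p$, the local problem was treated by Barnea and Larsen \cite{BL}. For the arithmetic groups themselves we know of no earlier result, even for $\SL_n(\fq_p[X])$, and the proofs in characteristic zero do not carry over. In \cite{Meiri} one uses that a Zariski dense subgroup of the integral points of a unipotent group has finite index. Over $\fq_p[X]$, every finitely generated unipotent group is finite. In \cite{SV} one uses units all of whose nonzero powers generate subrings of finite index. In a function field $K$, the ring $\fq_p[\theta,\theta^{-1}]$ can have finite index only when $K=\fq_p(\theta)$, and this fails as soon as $\theta\equiv 1$ modulo a small enough ideal.

\medskip

Let $K$ be a global function field, let $S$ be a finite nonempty set of places of $K$, and let $\O$ be the ring of $S$-integers. We settle the question for all split groups of rank at least~$2$ (Corollary \ref{coro_main}):

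\begin{Theorem}\label{TheoremA}
Let $G$ be a simply connected Chevalley group whose root system is irreducible of rank at least $2$. Then every subgroup of finite index of $G(\O)$ contains a subgroup of finite index generated by two elements.
\end{Theorem}

\begin{Remark}
The principal congruence subgroups $G(\ga)$ need unboundedly many generators, since $G(\ga)/G(\ga^2)$ is elementary abelian and contains $\ga/\ga^2$. The hypothesis on the rank cannot be dropped, since $\SL_2(\fq_q[X])$ is not finitely generated \cite{Nagao}.
\end{Remark}

The generators are explicit, and for most types they are given by one formula. Suppose that the root system is not of type $A$. Let $\alpha$ be the highest root, let $\beta$ be the only simple root not orthogonal to $\alpha$, and let $M$ be the group generated by the root subgroups orthogonal to $\alpha$. Then $M$ acts on the space $W$ spanned by the root vectors $w_\delta$ with $\langle\delta,\alpha^\vee\rangle=1$. For $m\in M(K)$, define $c(m)\in K$ by $[x_\beta(1),mx_\beta(1)m^{-1}]=x_\alpha(c(m))$. We show (Theorem \ref{theo_general}):

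\begin{Theorem}
Suppose that $G$ is not of type $A$, and that $p\neq 2$ if $G$ is of type $C$. Let $a,a',b\in\O$ be nonzero, and let $m\in M(\O)$. Assume that:
\begin{itemize}
\item[$(i)$] $aa'$ has a pole at every place of $S$;
\item[$(ii)$] $c(m)\neq 0$, and the vectors $m^iw_\beta$, $i\geq 0$, span $W$;
\item[$(iii)$] $K=\fq_p\big(aa',\,c(m)^2a'^2b^4\big)$.
\end{itemize}
Then $x_\alpha(a)x_{-\alpha}(a')$ and $m\,x_\beta(b)$ generate a subgroup of finite index of $G(\O)$.
\end{Theorem}

\begin{Example}
Take $p$ odd and $G=\Sp_4$, with simple roots $\beta$ (short) and $\gamma$ (long), so that $\alpha=2\beta+\gamma$. For every $N\geq 1$, the elements
$$x_\alpha(X^{N+1})\,x_{-\alpha}(X^N)\qquad\text{and}\qquad x_\gamma(X^N)\,x_\beta(X^N)$$
are trivial modulo $X^N$ and generate a subgroup of finite index of $\Sp_4(\fq_p[X])$. Indeed $c(m)=\pm2X^N$, and $2N+1$ is prime to $8N$.
\end{Example}

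Let us describe the method. By a theorem of Tits and Raghunathan, it is enough to find a nonzero ideal of $\O$ in each root subgroup. As in \cite{SV}, we produce unipotent elements by conjugating inside a parabolic subgroup. The difficulty is that a subring of finite index requires two parameters, and both must act on the same unipotent group, although the two generators cannot lie in a common proper parabolic subgroup. Outside type $A$, the first parameter is a trace, and the second comes from commutators in a Heisenberg group. In type $A$ we take a matrix and a transvection, as Meiri does. We choose them so that a certain linear recurrent sequence vanishes at all powers of some $q=p^k$, a phenomenon first noticed by Lech \cite{Lech}. The symplectic groups in characteristic $2$ need a third construction, because their Heisenberg groups are abelian.

\medskip

We do not treat non-split groups, nor $\SL_2(\O)$ with $|S|\geq 2$.

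\medskip

There are four sections. Section 1 collects what we use about subrings of $\O$ and congruence subgroups, and Section 2 describes the subgroups attached to the highest root. In Section 3 we give two criteria for a subgroup to have finite index. In Section 4 we construct the generators and prove the theorems above.

\

{\bf Notations.}
The characteristic of $K$ is $p$. Ideals of $\O$ are always nonzero.

$\bullet$ A property holds {\it for small $\lambda$} if it holds for all $\lambda$ in some ideal of $\O$.

$\bullet$ An element $r\in K$ is {\it separating} if $K/\fq_p(r)$ is finite and separable; equivalently, $r$ is not a $p$-th power.

$\bullet$ $G$ is as in Theorem \ref{TheoremA}, with root system $\Phi$ and root subgroups $U_\gamma=\{x_\gamma(\lambda)\}$. We count $B_2$ as type $C$, and $D_3$ as type $A$. The kernel of $G(\O)\rightarrow G(\O/\ga)$ is $G(\ga)$.

$\bullet$ We write $[x,y]=xyx^{-1}y^{-1}$.

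\section{On $S$-integers and congruence subgroups}

\subsection{Subrings of finite index}
For the standard facts on function fields, see \cite{Stichtenoth}.

\begin{lemm}\label{lemm_order}
Let $B$ be a subring of $\O$ with field of fractions $K$. Suppose that some $\tau\in B$ has a pole at every place of $S$. Then every nonzero $B$-submodule of $K$ contains an ideal of $\O$.
\end{lemm}

\begin{proof}
The poles of $\tau$ are exactly the places of $S$. Hence $\O$ is the integral closure of $R=\fq_p[\tau]$ in $K$, and is a finitely generated $R$-module. The $\fq_p(\tau)$-span of $B$ is a field, so it is $K$. Thus $r\O\subset B$ for some nonzero $r\in R$. A $B$-module containing $\lambda\neq0$ then contains the ideal $\lambda r\O\cap\O$.
\end{proof}

\begin{lemm}\label{lemm_primitive}
Let $\ga$ be an ideal, $r\in K$ a nonconstant element, $h\in K^\times$ and $e\geq 1$. Suppose that $e=1$ or that $r$ is separating. Then there is a separating $s\in\ga$ such that $K=\fq_p(r,hs^e)$. One can choose $s$ with a pole of arbitrarily large order at every place of $S$.
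\end{lemm}

\begin{proof}
Put $k=\fq_p(r)$, and let $K_0$ be the separable closure of $k$ in $K$. Infinitely many places of $k$ split completely in $K_0$. Choose one, $P$, such that no place of $K$ above $P$ lies in $S$ or in the support of $\ga$ or of $h$. All places of $K$ above $P$ have residue degree $1$ over~$P$. Fix one of them, $\q$.

By the Chinese remainder theorem, some $s\in\ga$ has a simple zero at $\q$ and is a unit at the other places above $P$. Such an $s$ is separating. By Riemann--Roch, some $\tau_0\in\O$ has a pole at every place of $S$. Take a nonzero $s_1\in\ga$ vanishing to order at least $2$ at all places above $P$. Adding $s_1\tau_0^N$ to $s$ preserves the conditions above $P$, and makes the poles as large as we wish.

Let $F=k(hs^e)$. A place of $K$ with the same restriction to $F$ as $\q$ lies above $P$ and is a zero of $hs^e$, so it is $\q$. The residue degree of $\q$ over $F$ is $1$. Its ramification index is also~$1$: if $e=1$ then $hs$ is a uniformizer, and if $r$ is separating then $K=K_0$. Hence $[K:F]=1$.
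\end{proof}

\subsection{Full subgroups}
We rely on two classical theorems. Both use that the rank of~$G$ is at least $2$.

\begin{theo}[Bass--Milnor--Serre \cite{BMS}, Matsumoto \cite{Matsumoto}]\label{theo_CSP}
Every subgroup of finite index of $G(\O)$ contains $G(\ga)$ for some ideal $\ga$.
\end{theo}

\begin{theo}[Tits \cite{Tits}, Raghunathan \cite{Raghunathan}]\label{theo_TR}
For every ideal $\ga$, the elements $x_\gamma(\lambda)$ with $\gamma\in\Phi$ and $\lambda\in\ga$ generate a subgroup of finite index of $G(\O)$.
\end{theo}

The ideals of $\O$ form a basis of neighbourhoods of $0$ for a ring topology on $K$. This gives a topology on the $K$-points of every affine variety, for which $K$-morphisms are continuous.

\begin{defi}
Let $\Delta$ be a subgroup of $G(K)$. An algebraic $K$-subgroup $Y$ of $G$ is {\it full} (for $\Delta$) if $\Delta\cap Y(K)$ is open in $Y(K)$, that is, if $\Delta$ contains $Y(K)\cap G(\ga)$ for some~$\ga$.
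\end{defi}

Thus $U_\gamma$ is full if and only if $x_\gamma(\lambda)\in\Delta$ for small $\lambda$.

\begin{lemm}\label{lemm_full}
$(i)$ If $Y$ is full for $\Delta$ and $x\in G(K)$, then $xYx^{-1}$ is full for $x\Delta x^{-1}$.

$(ii)$ Let $Y_1,\dots,Y_k\subset Y$ be full. If the product map $Y_1\times\cdots\times Y_k\rightarrow Y$ is an isomorphism of $K$-varieties, then $Y$ is full.

$(iii)$ Suppose that $\Delta\subset G(\O)$, and that for some $x\in G(K)$ all the $U_\gamma$ are full for $x\Delta x^{-1}$. Then $\Delta$ has finite index in $G(\O)$.
\end{lemm}

\begin{proof}
Isomorphisms of $K$-varieties are homeomorphisms on $K$-points, which gives $(i)$ and $(ii)$. It also shows that $xG(\O)x^{-1}$ and $G(\O)$ are commensurable, so $(iii)$ follows from Theorem \ref{theo_TR}.
\end{proof}

\section{The subgroups attached to the highest root}\label{section_roots}

In this section $\Phi$ is not of type $A$. For Chevalley groups we refer to \cite{Steinberg}. Recall the commutator formula: for roots $\delta\neq\pm\epsilon$,
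$$[x_\delta(y),x_\epsilon(z)]=\prod_{i,j\geq1}x_{i\delta+j\epsilon}(C_{ij}y^iz^j),\qquad C_{ij}\in\Z.$$
If $\delta+\epsilon$ is a root, then $N_{\delta,\epsilon}:=C_{11}=\pm(k+1)$, where $k$ is the largest integer such that $\epsilon-k\delta$ is a root.

\subsection{The grading}
Let $\alpha$ be the highest root, and set $\Phi_i=\{\gamma\in\Phi,\ \langle\gamma,\alpha^\vee\rangle=i\}$. Then $\Phi_{\pm2}=\{\pm\alpha\}$, and $\Phi_i$ is empty for $|i|>2$. Exactly one simple root $\beta$ lies in $\Phi_1$, and the others form a basis of $\Phi_0$. The root $\beta$ is long, except in type $C$. We use the following subgroups.

\begin{itemize}
\item[$\bullet$] The group $A$ generated by $U_{\pm\alpha}$. We identify it with $\SL_2$, so that $x_\alpha(\lambda)=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and $x_{-\alpha}(\lambda)=\left(\begin{smallmatrix}1&0\\ \lambda&1\end{smallmatrix}\right)$. It acts on $H=Ke_1\oplus Ke_2$.
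\item[$\bullet$] The group $M$ generated by the $U_\gamma$, $\gamma\in\Phi_0$. It commutes with $A$.
\item[$\bullet$] The group $Q$ generated by the $U_\gamma$, $\gamma\in\Phi_1\cup\Phi_2$, and the opposite group $Q^-$.
\end{itemize}

The subgroup $U_\alpha$ is central in $Q$. The quotient $W=Q/U_\alpha$ is a vector space with basis $(w_\delta)_{\delta\in\Phi_1}$, where $x_\delta(\lambda)$ has image $\lambda w_\delta$. By the commutator formula, $M$ acts linearly on $W$, and $[x,x']=x_\alpha(\omega(\bar x,\bar x'))$ for $x,x'\in Q$, where $\omega$ is a bilinear form on $W$. For $m\in M(K)$, put
$$c(m)=\omega(w_\beta,mw_\beta).$$

Let $\Omega\subset\Phi_1$ be the orbit of $\beta$ under the Weyl group of $\Phi_0$. In type $C$ one has $\Omega=\Phi_1$.

\begin{lemm}\label{lemm_roots}
Suppose that $\Phi$ is not of type $C$. For every $\gamma\in\Phi_0\cup\Phi_1$ outside $\Omega$, there is $\delta\in\Omega$ such that $\gamma-\delta$ is a root and $N_{\delta,\gamma-\delta}=\pm1$.
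\end{lemm}

\begin{proof}
It suffices to find $\delta\in\Omega$ with $(\gamma,\delta)>0$. Indeed $\delta$ is long, so then $\langle\gamma,\delta^\vee\rangle=1$, the vector $\gamma-\delta$ is a root, and $\gamma-2\delta$ is not.

The sum of the elements of $\Omega$ is orthogonal to $\Phi_0$, hence is a positive multiple of $\alpha$. This settles the case $\gamma\in\Phi_1$.

The span of $\Omega$ contains $\beta$, and it contains every root of $\Phi_0$ which is not orthogonal to it. As the Dynkin diagram is connected, it contains all simple roots. So for $\gamma\in\Phi_0$ there is $\delta\in\Omega$ with $(\gamma,\delta)\neq0$, and either $\delta$ or $s_\gamma(\delta)$ is suitable.
\end{proof}

\begin{prop}\label{prop_cyclic}
Suppose that $p\neq2$ if $\Phi$ is of type $C$. For every ideal $\ga$, there is $m\in M(K)\cap G(\ga)$ such that $c(m)\neq0$ and the vectors $m^iw_\beta$, $i\geq0$, span $W$.
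\end{prop}

\begin{proof}
The group $M$ is connected, and $M(K)\cap G(\ga)$ is Zariski dense in it, since its closure contains the $U_\gamma$, $\gamma\in\Phi_0$. Both conditions are open. It is therefore enough to satisfy each of them separately over an algebraic closure of $K$.

As $\Phi_0$ spans the orthogonal of $\alpha$, the maximal torus of $M$ acts on the $w_\delta$ by distinct characters. So the span of the orbit $Mw_\beta$ is spanned by some of the $w_\delta$. It contains those with $\delta\in\Omega$, and then all of them by Lemma \ref{lemm_roots}. Thus the orbit spans $W$.

Now $\omega(w_\beta,w_{\alpha-\beta})$ equals $\pm2$ in type $C$, and $\pm1$ otherwise. It is nonzero, so $c$ does not vanish identically. Next, the orbit is irreducible, so some $xw_\beta$ with $x\in M$ has all its coordinates nonzero. If $y$ is an element of the torus with distinct eigenvalues on $W$, then $w_\beta$ is a cyclic vector for $x^{-1}yx$.
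\end{proof}

\subsection{Symplectic groups}\label{section_symplectic}
In type $C$, the group $G$ is the symplectic group of an orthogonal sum $H\oplus W$, with form $\langle\ ,\ \rangle$ and $\langle e_1,e_2\rangle=1$. Here $A=\Sp(H)$ and $M=\Sp(W)$. For orthogonal vectors $x,y$ and $\sigma\in K$, set
$$T_y(\sigma):z\mapsto z+\sigma\langle z,y\rangle y,\qquad E(x,y):z\mapsto z+\langle z,x\rangle y+\langle z,y\rangle x.$$
One has $gT_y(\sigma)g^{-1}=T_{gy}(\sigma)$ and $gE(x,y)g^{-1}=E(gx,gy)$ for $g\in G(K)$. A direct computation gives, for $x$ and $x'$ orthogonal to $y$,
\begin{equation}\label{eq_eichler}
E(x,y)E(x',y)=E(x+x',y)\,T_y(\langle x',x\rangle).
\end{equation}
In these terms $U_\alpha=\{T_{e_1}(\sigma)\}$ and $Q=\{E(x,e_1)T_{e_1}(\sigma),\ x\in W\}$.

For a nonzero $w\in W$, let $V_w$ be the group of the elements $(y,\sigma):=E(y,w)T_w(\sigma)$ with $y\in H$. Its law is
\begin{equation}\label{eq_law}
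(y,\sigma)(y',\sigma')=(y+y',\ \sigma+\sigma'+\langle y',y\rangle),
\end{equation}
and conjugation by $t\in A$ sends $(y,\sigma)$ to $(ty,\sigma)$.

\subsection{The group $V$}\label{section_V}
Let $V$ be the group generated by $U_\beta$ and $U_{\beta-\alpha}$. It is normalized by $A$.

If $\Phi$ is not of type $C$, the long roots $\alpha$ and $\beta$ generate a subsystem of type $A_2$, and $V\simeq H$ as an $A$-module. We write $E:H\rightarrow V$ for this isomorphism, and put $Z=1$.

If $\Phi$ is of type $C$ and $p\neq2$, then $V=V_w$ for a standard basis vector $w$. We put $E(y)=(y,0)$ and $Z=\{(0,\sigma)\}$.

In both cases $V/Z\simeq H$ and, for a suitable choice of signs,
$$E(\lambda e_1)=x_\beta(\lambda),\qquad tE(y)t^{-1}=E(ty)\quad(t\in A).$$
For $m\in M(K)$ we then have
\begin{equation}\label{eq_comm}
\begin{aligned}
{}[E(\lambda e_1),mE(\lambda'e_1)m^{-1}]&=x_\alpha(c(m)\lambda\lambda'),\\
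[E(\lambda e_2),mE(\lambda'e_2)m^{-1}]&=x_{-\alpha}(-c(m)\lambda\lambda').
\end{aligned}
\end{equation}
The first identity is the definition of $c(m)$. The second is its conjugate by $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in A$, which commutes with $m$.

\section{Two criteria for finite index}

\subsection{Outside type $A$}
We keep the notations of Section \ref{section_roots}.

\begin{prop}\label{prop_criterion}
Let $\Delta\subset G(\O)$ be a subgroup. Suppose that $Q$ is full, and that $\Delta$ contains an element $t$ of $A(K)$ which is not upper triangular. Then $\Delta$ has finite index in $G(\O)$.
\end{prop}

\begin{proof}
Write $t=xnx'$ with $x,x'\in U_\alpha(K)$ and $n\in A(K)$ antidiagonal. Then $tQt^{-1}=xQ^-x^{-1}$ and $Q=xQx^{-1}$. So $Q$ and $Q^-$ are full for $\Delta'=x^{-1}\Delta x$. By Lemma \ref{lemm_full}, it remains to show that $U_\gamma$ is full for $\Delta'$ when $\gamma\in\Phi_0$.

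Suppose first that $\gamma=\delta+\epsilon$ with $\delta\in\Phi_1$, $\epsilon\in\Phi_{-1}$ and $N_{\delta,\epsilon}=\pm1$. For small $y$ and $z$, the commutator $[x_\delta(y),x_\epsilon(z)]$ lies in $\Delta'$. All its factors except $x_\gamma(\pm yz)$ have $i\neq j$, so they lie in $Q$ or in $Q^-$, and hence in $\Delta'$. Thus $U_\gamma$ is full. By Lemma \ref{lemm_roots}, this covers every $\gamma$ outside type $C$.

In type $C$, use the usual coordinates, with $\alpha=2\varepsilon_1$. The previous case covers the short roots $\pm\varepsilon_i\pm\varepsilon_j=(\varepsilon_1\pm\varepsilon_i)+(-\varepsilon_1\pm\varepsilon_j)$. For $\gamma=\pm2\varepsilon_i$, put $\epsilon=-\varepsilon_1\pm\varepsilon_i$. Then $[x_\alpha(y),x_\epsilon(z)]=x_{\alpha+\epsilon}(\pm yz)\,x_\gamma(\pm yz^2)$, and we conclude by fixing a small $z\neq0$ and letting $y$ vary.
\end{proof}

\subsection{Type $A$}
Let $n\geq3$, and let $\Delta\subset\SL_n(\O)$ be a subgroup. Let $\Delta^0$ be its identity component for the Zariski topology; it is normal, of finite index, and irreducible as a topological space.

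For $v\in K^n$ and a linear form $\varphi$, write $v\otimes\varphi$ for the map $z\mapsto\varphi(z)v$. Suppose that $\varphi(v)=\psi(v)=\psi(y)=0$, and let $u=1+y\otimes\psi$. Then
\begin{equation}\label{eq_transvection}
u^{-1}(1+v\otimes\varphi)u=(1+v\otimes\varphi)\big(1+\varphi(y)\,v\otimes\psi\big).
\end{equation}
For $v\neq0$, let $v^\perp$ be the space of the forms vanishing at $v$, and set
$$N(v)=\{\varphi\in v^\perp,\ 1+\lambda\,v\otimes\varphi\in\Delta\text{ for small }\lambda\}.$$
This is a $K$-subspace of $v^\perp$, and $N(xv)=N(v)\circ x^{-1}$ for $x\in\Delta$. The next argument is in the spirit of McLaughlin's work on groups generated by transvections \cite{McLaughlin}.

\begin{prop}\label{prop_criterion_A}
Suppose that $\Delta^0$ acts irreducibly on $K^n$, and that $\dim N(v)\geq2$ for some $v\neq0$. Then $\Delta$ has finite index in $\SL_n(\O)$.
\end{prop}

\begin{proof}
Put $r=\dim N(v)$. By irreducibility, the $x\in\Delta^0$ such that $N(v)$ does not vanish at $xv$ form a nonempty open subset. For such an $x$, formula (\ref{eq_transvection}) gives $N(xv)\cap v^\perp\subset N(v)$, and therefore
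$$\dim\big(N(v)\cap N(xv)\big)\geq r-1.$$
This is a closed condition, so it holds for all $x\in\Delta^0$. Hence any two of the $r$-dimensional spaces $N(xv)$, $x\in\Delta^0$, meet in dimension at least $r-1$.

As is well known, the members of such a family either contain a common subspace of dimension $r-1$, or lie in a common subspace of dimension $r+1$. Their intersection and their sum are stable under $\Delta^0$. So the intersection is zero, which excludes the first case since $r\geq2$, and the sum has dimension $n$. Thus $r=n-1$, and $N(xv)=(xv)^\perp$ for every $x\in\Delta$.

Choose a basis of $K^n$ in the orbit $\Delta v$. All root subgroups relative to this basis are full, and Lemma \ref{lemm_full} $(iii)$ applies.
\end{proof}

\section{The generators}

\subsection{The general construction}

\begin{theo}\label{theo_general}
Suppose that $\Phi$ is not of type $A$, and that $p\neq2$ if $\Phi$ is of type $C$. Let $a,a',b\in\O$ be nonzero, and let $m\in M(\O)$. Put $\tau=aa'$ and $c=c(m)$. Assume that:
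\begin{itemize}
\item[$(i)$] $\tau$ has a pole at every place of $S$;
\item[$(ii)$] $c\neq0$, and the vectors $m^iw_\beta$, $i\geq0$, span $W$;
\item[$(iii)$] $K=\fq_p(\tau,c^2a'^2b^4)$.
\end{itemize}
Then $t=x_\alpha(a)x_{-\alpha}(a')$ and $g=m\,x_\beta(b)$ generate a subgroup $\Delta$ of finite index of $G(\O)$.
\end{theo}

\begin{proof}
Put $R=\fq_p[\tau]$ and $v=x_\beta(b)=E(be_1)$. On $H$ we have
$$t=\begin{pmatrix}1+\tau&a\\a'&1\end{pmatrix},\qquad (t-1)(t^{-1}-1)=-\tau.$$
In particular, an additive subgroup of $H$ stable under $t^{\pm1}$ is an $R$-module.

\smallskip

$\bullet$ {\it First unipotent elements.} The additive group generated by the $t^ibe_1$, $i\in\Z$, is $L=Rbe_1\oplus Ra'be_2$. Outside type $C$, put $D=E(L)$. In type $C$, put $D=\{(y,\sigma),\ y\in L,\ \sigma\in Ra'b^2\}$, which is a group by (\ref{eq_law}). In both cases $D$ contains $v$ and is normalized by $t$.

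Since $m$ commutes with $t$, the group $\Delta$ contains
$$g^{-1}tgt^{-1}=v^{-1}\cdot tvt^{-1}.$$
This is an element of $D$ with image $(t-1)be_1$ in $H$. So the image of $\Delta\cap D$ in $H$ contains $(t-1)L$, and hence $\tau L$. In type $C$, as $p\neq2$, commutators then give $(0,\sigma)\in\Delta$ for all $\sigma\in\tau^2Ra'b^2$. Therefore $\Delta\cap D$ has finite index in $D$.

Let $D_0\subset\Delta$ be a normal subgroup of finite index of $D$. As $v\in D$, we have $mD_0m^{-1}=gD_0g^{-1}\subset\Delta$.

\smallskip

$\bullet$ {\it The second parameter.} The group $D_0$ meets nontrivially the infinite groups $E(Rbe_1)$ and $E(Ra'be_2)$. By (\ref{eq_comm}), $\Delta$ contains $x_\alpha(y_1)$ and $x_{-\alpha}(y_2)$, where
$$y_1=cb^2r_1^2,\qquad y_2=-ca'^2b^2r_2^2,$$
for some nonzero $r_1,r_2\in R$. These elements lie in $G(\O)$, so $y_1,y_2\in\O$. By $(iii)$, the field of fractions of $B=R[y_1y_2]$ is $K$.

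Let $\Lambda$ be the image of $\Delta\cap V(K)$ in $H$. It is stable under $\Delta\cap A(K)$. Hence it is an $R$-module, stable under $x_{-\alpha}(y_2)-1$ and $x_\alpha(y_1)-1$. These two maps send $e_1$ to $y_2e_2$, and $e_2$ to $y_1e_1$, respectively. So $\{\lambda\in K,\ \lambda e_1\in\Lambda\}$ is a $B$-module, and it contains $\tau b$. By Lemma \ref{lemm_order} it contains an ideal. It follows that $\Lambda$ contains $\Lambda_0=\gb e_1\oplus\gb e_2$ for some ideal $\gb$.

\smallskip

$\bullet$ {\it The group $U_\beta$ is full.} Outside type $C$ this is now clear. In type $C$, let $\Sigma=\{\sigma,\ (0,\sigma)\in\Delta\}\subset\O$. Taking commutators, we see that $\Sigma$ contains an ideal. After shrinking $\gb$ we may assume that $\gb\subset\Sigma$.

For $y\in\Lambda_0$, choose $\sigma(y)$ with $(y,\sigma(y))\in\Delta$. Then $\sigma(y)\in\O$, and by (\ref{eq_law}) the map $y\mapsto\sigma(y)$ is a homomorphism from $\Lambda_0$ to the finite group $\O/\Sigma$. Its kernel $\{y\in\Lambda_0,\ E(y)\in\Delta\}$ is stable under $t^{\pm1}$. So it is an $R$-submodule of finite index, and it contains $r\Lambda_0$ for some nonzero $r\in R$. Thus $U_\beta$ is full.

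\smallskip

$\bullet$ {\it The group $Q$ is full.} The groups $Y_i=g^iU_\beta g^{-i}$ are full, and they lie in $Q$. As $Y_1=mU_\beta m^{-1}$ and $c\neq0$, formula (\ref{eq_comm}) shows that $U_\alpha$ is full. The image of $g^ix_\beta(\lambda)g^{-i}$ in $W$ is $\lambda m^iw_\beta$. By $(ii)$, the product map $Y_0\times\cdots\times Y_{\dim W-1}\times U_\alpha\rightarrow Q$ is then an isomorphism of varieties. So $Q$ is full by Lemma \ref{lemm_full}.

\smallskip

Since $a'\neq0$, Proposition \ref{prop_criterion} ends the proof.
\end{proof}

\subsection{Special linear groups}
We start with a matrix whose $q^j$-th powers all lie in one plane.

\begin{lemm}\label{lemm_matrix}
Let $d\in\{3,4\}$, and let $\ga$ be an ideal contained in a prime ideal $\p$. There is $g_0\in\SL_d(\O)$, with $g_0\equiv1$ mod $\ga$, such that:
\begin{itemize}
\item[$(i)$] the characteristic polynomial $\chi$ of $g_0$ is separable, and $\chi(1)\neq0$;
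\item[$(ii)$] for some arbitrarily large power $q$ of $p$, and all $j\geq1$, one has $g_0^{q^j}=A_j+B_jg_0$ with $A_j,B_j\in\O$, $B_j\neq0$, $v_\p(A_j)=0$ and $0<v_\p(B_1)<v_\p(B_2)<\cdots$.
\end{itemize}
\end{lemm}

\begin{proof}
Take a nonzero $b\in\ga$. It is nonconstant. Let $e_1,\dots,e_d$ be the standard basis. We use a matrix $\eta$ with $\eta e_i=be_{i+1}$ for $i<d$.

\smallskip

$\bullet$ Suppose that $p\nmid d$. Put $a=1+b^d$ and $\delta=(-1)^d(a^d-1)$, a nonzero multiple of $b^d$. Set $\eta e_d=\delta b^{1-d}e_1$ and $g_0=a+\eta$. Then $\eta^d=\delta$, $\chi=(X-a)^d-\delta$ and $\det g_0=1$. The polynomial $\chi$ is separable. Moreover $\chi(1)=\pm\big((a-1)^d-a^d+1\big)$ is a polynomial of degree $d-1$ in the nonconstant element $a$, so it is nonzero. If $q>1$ is a power of $p$ with $q\equiv1$ mod $d$, then $g_0^q=a^q+\delta^{(q-1)/d}\eta$.

\smallskip

$\bullet$ Otherwise $d$ is a power of $p$. Put $\delta=b^d$, and set $\eta e_d=be_1+b^2e_2$ and $g_0=1+\eta$. Then $\eta^d=\delta(1+\eta)$ and $\chi=X^d-\delta X-1$. So $\det g_0=1$, and $\chi'=\chi(1)=-\delta\neq0$. With $q=d$ we have $g_0^q=1+\delta g_0$.

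\smallskip

In both cases $g_0^q=A_1+B_1g_0$ with $0\neq B_1\in\p$. Raising to the $q$-th power gives $g_0^{q^j}=A_j+B_jg_0$, with $B_{j+1}=B_j^qB_1$. As $g_0\equiv1$ mod $\p$, we have $A_j\equiv1$ mod $\p$. Finally, $q$ may be replaced by any of its powers.
\end{proof}

\begin{theo}\label{theo_SL}
Let $G=\SL_n$ with $n\geq3$. For every ideal $\ga$, some two elements of $G(\ga)$ generate a subgroup of finite index.
\end{theo}

\begin{proof}
We may assume that $\ga$ lies in a prime ideal $\p$. Put $d=4$ if $n=4$, and $d=3$ otherwise, so that $n-d\neq1$. Take $g_0$ and $q\geq n$ as in Lemma \ref{lemm_matrix}.

\smallskip

$\bullet$ {\it The matrix $g$.} As $\chi$ is separable, we can identify $K^d$ with $K[X]/(\chi)$, where $g_0$ acts by $X$. Let $v'=1$, and let $f'$ be the coefficient of $X^{d-1}$ in the basis $1,X,\dots,X^{d-1}$.

If $n>d$, let $J\equiv1$ mod $\ga$ be a lower unitriangular matrix of size $n-d\geq2$ with nonzero subdiagonal entries. Let $v''$ be the first basis vector of $K^{n-d}$, and $f''$ the last coordinate. Then $J^q=1$ and $f''(v'')=0$.

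Set $g=g_0\oplus J$, $v=v'\oplus v''$ and $f=f'\oplus f''$, omitting the second summands if $n=d$. Then $f(v)=0$. Since $\chi(1)\neq0$, the vectors $g^iv$ span $K^n$, and the forms $f\circ g^i$ span its dual.

\smallskip

$\bullet$ {\it Some values of $f$.} For $j\geq1$, put $v_j=g^{-q^j}v$ and $f_j=f\circ g^{q^j}$. Put $D_{ij}=A_iB_j-A_jB_i$. We claim that
\begin{equation}\label{eq_values}
f_j(v)=0,\qquad f(v_i)=(-B_i)^{d-1},\qquad f_j(v_i)=(-B_i)^{d-2}D_{ij}.
\end{equation}
The block $J$ contributes nothing to these values. The first formula holds because $d\geq3$.

For the second, let $z=-A_i/B_i$, and write $\chi(X)-\chi(z)=(X-z)\psi(X)$, with $\psi$ monic of degree $d-1$. Modulo $\chi$, the inverse of $A_i+B_iX$ is $-\psi/(B_i\chi(z))$. Moreover $(-B_i)^d\chi(z)=\det g_0^{q^i}=1$. This gives $f(v_i)$. The third formula then follows from
$$\frac{A_j+B_jX}{A_i+B_iX}=\frac{B_j}{B_i}-\frac{D_{ij}}{B_i}\cdot\frac1{A_i+B_iX}.$$

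For $i<j$ we have $v_\p(D_{ij})=v_\p(B_i)$. So the elements
$$h_2=f_1(v_2)f_2(v_1),\qquad h_3=f_1(v_3)f_3(v_1),\qquad h=f_1(v_2)f_2(v_3)f_3(v_1)$$
are nonzero, and $v_\p(h_3/h_2)=(d-2)\,v_\p(B_3/B_2)>0$. In particular $h_3/h_2$ is nonconstant.

\smallskip

$\bullet$ {\it The transvection $u$.} For small $s$, the matrix $u=1+s\,v\otimes f$ lies in $G(\ga)$. By Lemma \ref{lemm_primitive}, we can choose such an $s$ so that $K=\fq_p(h_3/h_2,\,sh/h_2)$, and so that $s^2h_2$ has a pole at every place of $S$. Let $\Delta=\langle g,u\rangle$. It contains the elements $u_j=g^{-q^j}ug^{q^j}=1+s\,v_j\otimes f_j$.

The ring $B=\fq_p[s^2h_2,s^2h_3,s^3h]$ has field of fractions $K$. It lies in $\O$, because its generators are traces of products of the matrices $u_j-1$.

Let $\mathcal N$ be the additive group of the $\varphi\in v^\perp$ such that $1+v\otimes\varphi\in\Delta$. It contains $sf$. Since $f_j(v)=0$, formula (\ref{eq_transvection}) shows that
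$$\varphi\in\mathcal N\ \Longrightarrow\ s\varphi(v_j)f_j\in\mathcal N.$$
Hence the group $\{\lambda,\ \lambda f_1\in\mathcal N\}$ contains $s^2f(v_1)\neq0$. Applying the implication along the sequences of indices $(2,1)$, $(3,1)$ and $(2,3,1)$, we see that this group is a $B$-module. By Lemma \ref{lemm_order} we get $f_1\in N(v)$, and one more application gives $f_2\in N(v)$. As $f_1(v_1)=0\neq f_2(v_1)$, we have $\dim N(v)\geq2$.

\smallskip

$\bullet$ {\it Irreducibility.} A subspace stable under $u$ either contains $v$ or is killed by $f$. If it is also stable under $g$, it is therefore $K^n$ or $0$. By Clifford's theorem, $K^n$ is a semisimple $\Delta^0$-module, and $\Delta$ permutes transitively its isotypic components $Y_1,\dots,Y_e$.

The group $\Delta$ contains an infinite group of transvections, so $\Delta^0$ contains a nontrivial transvection. In a decomposition of $K^n$ into simple $\Delta^0$-modules, it acts nontrivially on exactly one summand. That summand has multiplicity $1$ and dimension at least $2$. Hence every $Y_i$ is simple, of dimension at least $2$.

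If $uY_i\neq Y_i$, then $u-1$ would be injective on $Y_i$, although it has rank $1$. So $u$ preserves each $Y_i$. Consequently $v$ lies in one of them, $f$ vanishes on the others, and $g$ permutes them cyclically. As $f(g^{-q}v)\neq0$ by (\ref{eq_values}), the integer $e$ divides $q$. Now the characteristic polynomial of $g$ is a polynomial in $X^e$, and it has a simple root by Lemma~\ref{lemm_matrix}~$(i)$. Thus $p\nmid e$, and $e=1$.

\smallskip

We conclude with Proposition \ref{prop_criterion_A}.
\end{proof}

\subsection{Symplectic groups in characteristic $2$}
Here $p=2$, and we use the notations of \S\ref{section_symplectic}. Write $K^{(2)}$ for the subfield of squares; one has $[K:K^{(2)}]=2$. By (\ref{eq_law}), the groups $V_w$ are abelian of exponent $2$.

The element $E(x,y)$ now depends only on $x\wedge y$. Given a subgroup $\Delta$, we say that a totally isotropic plane $Kx+Ky$ is {\it full} if $E(\lambda x,y)\in\Delta$ for small $\lambda$. We say that a nonzero vector $x$ is {\it good} if, for some $\mu\in K^\times$, one has $T_x(\mu\lambda^2)\in\Delta$ for small $\lambda$. The set of good vectors is stable under $\Delta$ and under $K^\times$.

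If $x$ and $x'$ are orthogonal to $y$, and $\langle x,x'\rangle=1$, then (\ref{eq_eichler}) gives
\begin{equation}\label{eq_projection}
T_{x'}(\sigma)E(\lambda x,y)T_{x'}(\sigma)^{-1}=E(\lambda x,y)\cdot E(\lambda\sigma x',y)\,T_y(\lambda^2\sigma).
\end{equation}

\begin{lemm}\label{lemm_projection}
Let $\Pi$ be a full plane, and let $x'$ be a good vector not orthogonal to $\Pi$. Let $y\in\Pi$ be a nonzero vector orthogonal to $x'$. Then $Kx'+Ky$ is full.
\end{lemm}

\begin{proof}
Choose distinct nonzero $r_1,r_2$ such that $T_{x'}(\mu r_1^2)$ and $T_{x'}(\mu r_2^2)$ lie in $\Delta$. For small $\nu$, apply (\ref{eq_projection}) with $(\lambda,\sigma)=(\nu r_2,\mu r_1^2)$, and with $(\lambda,\sigma)=(\nu r_1,\mu r_2^2)$. The two values of $\lambda^2\sigma$ agree. Multiplying, we find $E\big(\nu\mu r_1r_2(r_1+r_2)x',y\big)\in\Delta$.
\end{proof}

\begin{theo}\label{theo_Sp}
Let $G=\Sp_{2n}$ with $n\geq2$, and let $p=2$. For every ideal $\ga$, some two elements of $G(\ga)$ generate a subgroup of finite index.
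\end{theo}

\begin{proof}
$\bullet$ {\it The two elements.} Let $z\in M(K)\cap G(\ga)$ be unipotent with a single Jordan block on $W$. One can take a product of nontrivial root elements, one for each simple root of $M$. Let $w\in W$ be a cyclic vector for $z$ with coordinates in $\O$, and let $q$ be a power of $2$ such that $z^q=1$.

Fix a separating $\zeta\in\O$. By Lemma \ref{lemm_primitive}, with $r=\zeta$ and $e=2q$, there is a nonzero $b\in\ga$ such that $\tau=\zeta(1+\zeta)b^2$ has a pole at every place of $S$, and $K=\fq_2(\zeta,\tau^q)$. Put
$$a=\zeta(1+\zeta)b,\qquad s=\zeta a,\qquad c=\zeta b,\qquad \mu=\frac1a+\frac1s=\frac1{\zeta^2b}.$$
Observe that $K^{(2)}\mu=K^{(2)}b$, and that $c\notin K^{(2)}b$. Set $t=T_{e_1}(a)T_{e_2}(b)$ and $u=T_{e_1}(s)$, two elements of $A$. Our generators are
$$g=tz,\qquad h=u\,E(be_2,w)\,T_w(c).$$
They lie in $G(\ga)$. Let $\Delta=\langle g,h\rangle$.

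The group $\Delta$ contains $t_1:=g^q=t^q$. As $t^2=\tau t+1$ on $H$, repeated squaring shows that $t_1$ has trace $\tau^q$ and lower left entry $\tau^{q-1}b$.

\smallskip

$\bullet$ {\it The group $\Delta\cap V_w$.} It is normalized by $t_1$ and by $h$. As $V_w$ is abelian, $h$ acts on it as $u$ does. Since $u^2=1$, it contains
$$h^2=(b\,ue_2,c)(be_2,c)=(bse_1,b^2s).$$
Let $\Lambda$ be its image in $H$. We have $t_1+t_1^{-1}=\tau^q$ and $(u-1)t_1e_1=\zeta\tau^qe_1$. So $\{\lambda,\ \lambda e_1\in\Lambda\}$ is a nonzero module over $\fq_2[\tau^q,\zeta\tau^q]$, and it contains an ideal by Lemma \ref{lemm_order}.

For $y=y_1e_1+y_2e_2$ one has $(uy,\sigma)(y,\sigma)=(sy_2e_1,sy_2^2)$. Taking for $y$ the small multiples of $t_1e_1$, we get
\begin{equation}\label{eq_mixed}
(\lambda e_1,\lambda^2/s)\in\Delta\quad\text{for small }\lambda.
\end{equation}

The quadratic form $F(y)=y_1^2/a+y_1y_2+y_2^2/b$ on $H$ is preserved by $T_{e_1}(a)$ and $T_{e_2}(b)$, hence by $t_1$. So $\iota(y)=(y,F(y))$ defines a $t_1$-equivariant homomorphism $H\rightarrow V_w$. The element (\ref{eq_mixed}) equals $\iota(\lambda e_1)T_w(\mu\lambda^2)$. Its product with its conjugate by $t_1$ is $\iota(\lambda(t_1+1)e_1)$. Now $\det(t_1+1)=\tau^q\neq0$, so $(t_1+1)e_1$ and $t_1(t_1+1)e_1$ form a basis of $H$. Hence $\iota(H)$ is full.

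Going back to (\ref{eq_mixed}), we see that $T_w(\mu\lambda^2)\in\Delta$ for small $\lambda$: the vector $w$ is good. As $F(e_2)=\zeta^2\mu$, the plane $Kw+Ke_2$ is full.

\smallskip

$\bullet$ {\it The group $V_w$ is full.} The vectors $g^iw=z^iw$ span $W$, so a multiple $w'$ of one of them satisfies $\langle w,w'\rangle=1$. The vectors $w'$ and
$$w''=hw'=w'+cw+be_2+bse_1$$
are good. Start from $Kw+Ke_2$, and apply Lemma \ref{lemm_projection} with $w'$, then $w''$, then $w$. We obtain successively the full planes
$$Kw'+Ke_2,\qquad Kw''+K(ce_2+bsw'),\qquad Kw+Ky,$$
where $y=b^2s^2e_1+(c+b^2s)e_2$. So for small $\lambda$, both $(\lambda y,0)$ and $\iota(\lambda y)$ lie in $\Delta$, and then so does $T_w(F(y)\lambda^2)$. But
$$F(y)=b^2s^2c+b^4s^4\mu+(c+b^2s)^2/b$$
is not in $K^{(2)}\mu$, because the last two terms are and the first is not. Thus $\mu$ and $F(y)$ form a basis of $K$ over $K^{(2)}$.

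The ring $\O$ is a finitely generated module over its subring of squares. Therefore, for every ideal $\gb$, the set $\{\mu\lambda^2+F(y)\lambda'^2,\ \lambda,\lambda'\in\gb\}$ contains an ideal. This shows that $\{T_w(\sigma)\}$ is full. By Lemma \ref{lemm_full}, so is $V_w$.

\smallskip

$\bullet$ {\it The group $Q$ is full.} The groups $g^iV_wg^{-i}=V_{z^iw}$ are full. In particular the planes $Kz^iw+Ke_1$ are full, and $T_{w'}(\sigma)\in\Delta$ for small $\sigma$. Apply (\ref{eq_projection}) with $(x,x',y)=(w,w',e_1)$, a fixed small $\lambda\neq0$, and $\sigma$ small. It shows that $U_\alpha=\{T_{e_1}(\sigma)\}$ is full. The vectors $z^iw$, $0\leq i<\dim W$, form a basis of $W$, so $Q$ is full by Lemma \ref{lemm_full}.

\smallskip

We conclude by applying Proposition \ref{prop_criterion} to $t_1$.
\end{proof}

\subsection{Conclusion}
The three constructions together give the result stated in the Introduction.

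\begin{coro}\label{coro_main}
Every subgroup of finite index of $G(\O)$ contains a subgroup of finite index generated by two elements.
\end{coro}

\begin{proof}
By Theorem \ref{theo_CSP}, it is enough to find the two generators in a given $G(\ga)$. Type $A$ is Theorem \ref{theo_SL}, and type $C$ with $p=2$ is Theorem \ref{theo_Sp}.

In the remaining cases, take a nonzero $a'\in\ga$. Lemma \ref{lemm_primitive} provides a separating $\tau\in a'\ga$ with a pole at every place of $S$; put $a=\tau/a'\in\ga$. Take $m$ as in Proposition \ref{prop_cyclic}. By Lemma \ref{lemm_primitive} again, now with $r=\tau$ and $e=4$, there is a nonzero $b\in\ga$ such that $K=\fq_p(\tau,c(m)^2a'^2b^4)$. The two elements of Theorem \ref{theo_general} then lie in $G(\ga)$, and generate a subgroup of finite index.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} Y. Barnea, M. Larsen, {\it Random generation in semisimple algebraic groups over local fields}, J. Algebra {\bf 271} (2004), 1--10.

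\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre, {\it Solution of the congruence subgroup problem for $\SL_n$ ($n\geq3$) and $\Sp_{2n}$ ($n\geq2$)}, Publ. Math. IH\'ES {\bf 33} (1967), 59--137.

\bibitem{Kuranishi} M. Kuranishi, {\it On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. {\bf 2} (1951), 63--71.

\bibitem{Lech} C. Lech, {\it A note on recurring series}, Ark. Mat. {\bf 2} (1953), 417--421.

\bibitem{LR} D. D. Long, A. W. Reid, {\it Small subgroups of $\SL(3,\Z)$}, Exp. Math. {\bf 20} (2011), 412--425.

\bibitem{Lubotzky} A. Lubotzky, {\it Dimension function for discrete groups}, in Proceedings of Groups--St. Andrews 1985, London Math. Soc. Lecture Note Ser. {\bf 121}, Cambridge Univ. Press, 1986, 254--262.

\bibitem{LM} A. Lubotzky, A. Mann, {\it Powerful $p$-groups. II. $p$-adic analytic groups}, J. Algebra {\bf 105} (1987), 506--515.

\bibitem{Matsumoto} H. Matsumoto, {\it Sur les sous-groupes arithm\'etiques des groupes semi-simples d\'eploy\'es}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 2} (1969), 1--62.

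\bibitem{McLaughlin} J. McLaughlin, {\it Some groups generated by transvections}, Arch. Math. {\bf 18} (1967), 364--368.

\bibitem{Meiri} C. Meiri, {\it Generating pairs for finite index subgroups of $\SL_n(\Z)$}, J. Algebra {\bf 470} (2017), 420--424; arXiv:1511.07798.

\bibitem{Nagao} H. Nagao, {\it On ${\rm GL}(2,K[x])$}, J. Inst. Polytech. Osaka City Univ. Ser. A {\bf 10} (1959), 117--121.

\bibitem{Raghunathan} M. S. Raghunathan, {\it A note on generators for arithmetic subgroups of algebraic groups}, Pacific J. Math. {\bf 152} (1992), 365--373.

\bibitem{SV} R. Sharma, T. N. Venkataramana, {\it Generators for arithmetic groups}, Geom. Dedicata {\bf 114} (2005), 103--146; arXiv:math/0409345.

\bibitem{Steinberg} R. Steinberg, {\it Lectures on Chevalley groups}, University Lecture Series {\bf 66}, Amer. Math. Soc., 2016.

\bibitem{Stichtenoth} H. Stichtenoth, {\it Algebraic function fields and codes}, 2nd ed., Graduate Texts in Math. {\bf 254}, Springer, 2009.

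\bibitem{Tits} J. Tits, {\it Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A {\bf 283} (1976), 693--695.

\end{thebibliography}

\end{document}
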